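# Twisted global Demazure modules for arbitrary finite order automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be any finite order automorphism of a simple Lie algebra. We show that the Beilinson–Drinfeld Schubert varieties of the associated parahoric group scheme are flat and of Fano type over $\mathbb A^n$. We deduce that twisted global Demazure modules of every level are dual to the sections of a rank one reflexive sheaf on these varieties. We also treat factors of different levels and twisted fusion products. This extends the Borel–Weil theorem of Hong–Yu for standard automorphisms.

## 1. Introduction

Let $G$ be an adjoint simple group over $\mathbb C$ with Lie algebra $\mathfrak g$. The sections of the level $c$ line bundle on an affine Schubert variety $\overline{\mathrm{Gr}}{}^\lambda$ are dual to the affine Demazure module $D(c,\lambda)$ [Ku]. Dumanski–Feigin–Finkelberg [DFF] proved a version with $n$ moving points, which relates Beilinson–Drinfeld (BD) Schubert varieties to global Demazure modules of $\mathfrak g[t]$.

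Hong–Yu [HY1, Theorem 1.5] proved the corresponding theorem for $\mathfrak g[t]^\sigma$ when $\mathfrak g$ is simply laced and $\sigma$ is *standard*. This means a diagram automorphism outside type $A_{2\ell}$, and a certain automorphism of order 4 in type $A_{2\ell}$. They expected the theorem to hold at even levels for the diagram automorphism of $A_{2\ell}$.

Two later works go further. Dumanski [D] used convolution varieties to treat Demazure modules of different levels in the untwisted case. Hong–Yu [HY2] considered arbitrary parahorics with one moving point, constructing equivariant structures and comparing the fibers as representations of a Levi subgroup.

In this paper $\mathfrak g$, $\sigma$, the level and the number of points are all arbitrary. Let $\mathcal G$ be the parahoric group scheme attached to $\sigma$, and put $S=\mathbb A^n$. For dominant coweights $\vec\lambda=(\lambda_1,\dots,\lambda_n)$, let $X$ be the BD Schubert variety of $\mathcal G$ and $Y$ the convolution variety. In Section 3 we prove the following.

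**Theorem 1.1.** *The varieties $X$ and $Y$ are flat over $S$ with reduced fibers, normal, and of Fano type over $S$. In particular they are Cohen–Macaulay and have rational singularities.*

Two new features appear for general $\sigma$. First, the fiber of $X$ at $0$ can be reducible. Accordingly, we generate the global Demazure module $\mathbb D^\sigma(c,\vec\lambda)$ by an orbit of extremal vectors under the relative Weyl group, and write $\mathbb D^\sigma(c,\vec\lambda)_S$ for its $\mathbb C[S]$-span. Second, the level $c$ line bundle on the generic fiber need not extend to a line bundle. It does have a natural rank one reflexive extension $\mathcal L_c$, constructed in Section 4.

Our main result is proved in Section 5. The symbol $\vee$ denotes the dual over $\mathbb C[S]$.

**Theorem 1.2.** *For every $\sigma$, $c\ge1$ and $\vec\lambda$, the module $\mathbb D^\sigma(c,\vec\lambda)_S$ is free over $\mathbb C[S]$. There is an isomorphism of $(\mathfrak g[t]^\sigma,\mathbb C[S])$-bimodules*
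$$\mathbb D^\sigma(c,\vec\lambda)_S\simeq H^0(X,\mathcal L_c)^\vee,$$
*compatible with factorization and with passage to any fiber. Moreover $H^i(X,\mathcal L_c)=0$ for $i>0$.*

The sheaf $\mathcal L_c$ is invertible under an explicit integrality condition on $c$ (Proposition 4.3), and every ample line bundle on a partial affine flag variety arises from some pair $(\sigma,c)$.

We call $\sigma$ *special* if $\mathfrak g[t]^\sigma$ is a special parahoric subalgebra. The identity, the diagram automorphisms and the standard automorphisms are special. For different levels we prove the following.

**Theorem 1.3.** *Let $c_1\ge\dots\ge c_n\ge1$. For every $\sigma$, the module $H^0(Y,\mathcal L_{\vec c})^\vee$ is free and equals the double dual of $\mathbb D^\sigma(\vec c,\vec\lambda)_S$, and the higher cohomology vanishes. If $\sigma$ is special, then*
$$\mathbb D^\sigma(\vec c,\vec\lambda)_S\simeq H^0(Y,\mathcal L_{\vec c})^\vee .$$

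The last assertion can fail for non-special $\sigma$ (Example 5.3). For special $\sigma$ it implies that twisted fusion products of Demazure modules of arbitrary levels do not depend on the parameters (Corollary 5.4). This was proved for equal levels and standard $\sigma$ in [KV], and for $\sigma=\mathrm{id}$ in [D]. The latter also allows one further Demazure factor of arbitrary highest weight, which we do not consider.

Finally, we descend to the weight algebra $\mathcal A$.

**Theorem 1.4.** *If $\sigma$ is special, or if $c$ satisfies the integrality condition, then $\mathbb D^\sigma(c,\vec\lambda)$ is free over $\mathcal A$, and*
$$\mathbb D^\sigma(c,\vec\lambda)\otimes_{\mathcal A}\mathbb C[S]=\mathbb D^\sigma(c,\vec\lambda)_S .$$

For standard $\sigma$, Theorems 1.2 and 1.4 recover [HY1, Theorem 1.5]. For the diagram automorphism of $A_{2\ell}$ they confirm the expectation at even levels. They also settle the odd levels, where no suitable line bundle exists. Freeness for the related global Weyl modules is due to Chari–Ion–Kus [CIK] and Chihara [Ch].

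The proofs in [DFF, HY1] use presentations of Demazure modules by generators and relations. We instead compute the canonical class at Iwahori level and apply inversion of adjunction and Kawamata–Viehweg vanishing. Our starting point is Zhu's theorem on one-point global Schubert varieties [Zh]. We deduce flatness from the convolution map as in [HY1], and the nef classes on $Y$ are those of [D]. For one point in positive characteristic, related results on singularities appear in [Ca, FHLR].

## 2. Global Demazure modules of twisted current algebras

### 2.1. Notations

Let $\sigma$ have order $m$, and put $\epsilon=e^{2\pi\mathrm i/m}$. By [Kac, Chapter 8] we may assume
$$\sigma=\tau\circ\mathrm{Ad}(\epsilon^h),\qquad h\in X_*(T)^\tau,$$
where $\tau$ is a possibly trivial diagram automorphism preserving $T\subset B$, with $\tau^m=1$. We set $\sigma(xt^s)=\epsilon^{-s}\sigma(x)t^s$.

Let $W^\tau$ be the centralizer of $\tau$ in the Weyl group. Thus $\sigma$ is special when the Weyl group of $(\mathfrak g^\sigma,\mathfrak h^\tau)$ is all of $W^\tau$. Let $G'$ be the simply connected cover of $G$, and fix representatives $\dot w\in G'$.

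The normalized invariant form $(\,,)$ gives a map $\iota:\mathfrak h\to\mathfrak h^*$. With $h^\vee$ the dual Coxeter number and the sum taken over all roots,
$$\sum_{\alpha}\langle\alpha,\mu\rangle\alpha=2h^\vee\iota(\mu).\tag{2.1}$$

The orbit $\mathrm{Gr}^\lambda$ is an affine space bundle over a flag variety of $G$. It has dimension $\langle2\rho,\lambda\rangle$, and its complement in $\overline{\mathrm{Gr}}{}^\lambda$ has codimension at least two. Hence $\mathrm{Cl}(\overline{\mathrm{Gr}}{}^\lambda)$ is torsion free, and a $G'$-equivariant line bundle on $\mathrm{Gr}^\lambda$ is determined by its weight at $t^\lambda$. The level one bundle $L$ has weight $\iota(\lambda)$ there.

By [Ku, Chapter 8], $\overline{\mathrm{Gr}}{}^\lambda$ is normal with rational singularities, and $D(c,\lambda)=H^0(\overline{\mathrm{Gr}}{}^\lambda,L^c)^*$ is generated over $\mathfrak g[t]$ by the extremal vector $v_\lambda$ given by evaluation at $t^\lambda$. This vector has weight $-c\iota(\lambda)$ and is killed by $t\mathfrak h[t]$. We give it degree $0$.

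### 2.2. Twisted global Demazure modules

Write $\mathbb C[S]=\mathbb C[z_1,\dots,z_n]$, and put
$$S'=\{z_i^m\ne z_j^m\text{ for }i\ne j\},\qquad \mathring S=S'\cap\{z_1\cdots z_n\neq0\}.$$
Fix levels $c_i\ge1$ and dominant coweights $\lambda_i$. We assume $\lambda_i\neq0$, since a zero coweight only adds a free variable. Let
$$M=\bigotimes_{i=1}^n D(c_i,\lambda_i)[z_i],$$
where $xt^s$ acts on the $i$-th factor as $x(t+z_i)^s$. It is graded, with $\deg t=\deg z_i=1$. For $w\in W^\tau$ put $v_w=\bigotimes_i\dot wv_{\lambda_i}$.

**Definition 2.1.** The twisted global Demazure module is
$$\mathbb D=\mathbb D^\sigma(\vec c,\vec\lambda)=\sum_{w\in W^\tau}\mathrm U(\mathfrak g[t]^\sigma)\,v_w\subset M.$$
We put $\mathbb D_S=\mathbb C[S]\cdot\mathbb D$, and write $\mathbb D_p$ for the fiber of $\mathbb D_S$ at $p\in S$. When all levels equal $c$, we write $c$ for $\vec c$.

If $\sigma$ is special, then $v_w\in\mathrm U(\mathfrak g^\sigma)v_e$, so $\mathbb D$ is cyclic. For standard $\sigma$ and equal levels it is the module of [HY1].

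For $p\in\mathring S$, the map $\mathfrak g[t]^\sigma\to\bigoplus_i\mathfrak g[t]/(t-p_i)^N$ is onto for every $N$. Hence
$$\mathbb D_S|_{\mathring S}=M|_{\mathring S}.\tag{2.2}$$

For equal levels, the *weight algebra* $\mathcal A\subset\mathbb C[S]$ is generated by the polynomials
$$P_{x,k}=\sum_i(\lambda_i,x)z_i^k,\qquad xt^k\in\mathfrak h[t]^\sigma .$$
We have $xt^k\cdot v_w=-cP_{w^{-1}x,k}\,v_w$, and $w$ commutes with $\tau$. So $\mathbb D$ is an $\mathcal A$-module.

## 3. Beilinson–Drinfeld Schubert varieties

### 3.1. Definitions

Put $u=t^m$. Let $\mathcal G$ be the fiberwise neutral component of $(\mathrm{Res}_{\mathbb C[t]/\mathbb C[u]}G)^\sigma$. It is parahoric at $u=0$ [HY2, §2.2], and its Lie algebra is $\mathfrak g[t]^\sigma$. Let $\mathcal I\to\mathcal G$ be the Iwahori group scheme with Lie algebra
$$\mathfrak i=\{x\in\mathfrak g[t]^\sigma: x(0)\in\mathfrak b\}.$$
In this section $\mathcal P$ is either $\mathcal G$ or $\mathcal I$.

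The BD Grassmannian $\mathrm{Gr}_{\mathcal P,S}$ classifies points of $S$ together with a $\mathcal P$-torsor on $\operatorname{Spec}\mathbb C[u]$ trivialized away from the zeros of $f=\prod_i(u-z_i^m)$. The coordinates $t-z_i$ identify it over $\mathring S$ with $\mathrm{Gr}_G^n\times\mathring S$. The BD Schubert variety $X=X^{\vec\lambda}$ is the reduced closure of $\prod_i\overline{\mathrm{Gr}}{}^{\lambda_i}\times\mathring S$.

For $w\in W^\tau$, the $\sigma$-invariant loop
$$\prod_{i=1}^n\prod_{k=0}^{m-1}(\epsilon^{-k}t-z_i)^{\tau^kw\lambda_i}$$
defines a section $s_w:S\to X$. Over $\mathring S$ it equals $(t^{w\lambda_i})_i$.

Let $H$ be the group scheme of jets along $f=0$ of the simply connected form of $\mathcal P$, truncated at a sufficiently high order. It is smooth and affine over $S$, has connected fibers, and acts on $X$ and on $M$.

The group $\mathbb G_m$ acts on everything by scaling $t$ and the $z_i$, and the sections $s_w$ are equivariant. We repeatedly use that a nonempty closed $\mathbb G_m$-stable subset of $S$ contains $0$.

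**Theorem 3.1** (Zhu [Zh, Theorem 3]). *For $n=1$, the variety $X^\lambda$ is flat over $\mathbb A^1$. Its fiber at $0$ is reduced and is the union of the closures of the orbits $H_0\cdot s_w(0)$, $w\in W^\tau$. Each of these orbits has dimension $\langle2\rho,\lambda\rangle$.*

Conjugation by $t^h$ identifies our group schemes with Zhu's. He works over a possibly smaller cover of the $u$-line, and the statement survives flat base change. Since the special fiber is reduced and its complement is normal, $X^\lambda$ is normal.

### 3.2. Convolution varieties

Let $Y$ classify chains of $\mathcal P$-torsors $\mathcal F_0,\dots,\mathcal F_n$, where $\mathcal F_0$ is trivial and $\mathcal F_i$ is a modification of $\mathcal F_{i-1}$ at $u=z_i^m$ with relative position in $X^{\lambda_i}$. Remembering only $\mathcal F_n$ gives $\mathfrak m:Y\to X$. The sections $s_w$ and the actions of $H$ and $\mathbb G_m$ lift to $Y$.

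Put $\lambda=\sum\lambda_i$ and $d=\langle2\rho,\lambda\rangle$. The following facts come from the description of $Y$ as an iterated fibration, as in [HY1, §4.3].

- **(Y1)** Étale locally, $Y$ is isomorphic over $S$ to $\prod X^{\lambda_i}$. It is a normal variety, projective and flat over $S$, with reduced fibers of pure dimension $d$. The fiber $Y_p$ is irreducible if all $p_i\ne0$. If $\sigma$ is special and $\mathcal P=\mathcal G$, then every fiber is irreducible, because the points $s_w(0)$ of each $X^{\lambda_i}_0$ lie in one orbit.
- **(Y2)** The map $\mathfrak m$ is surjective. Over $S'$, both $Y$ and $X$ are identified with $\prod X^{\lambda_i}$.
- **(Y3)** Over the main diagonal $\Delta\subset S$, the scheme $Y|_\Delta$ is integral and $\mathfrak m$ maps it birationally onto $X^\lambda$. Indeed, it is flat over $\Delta$, and generically $\mathfrak m$ is the usual convolution map.

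Let $\tilde H$ be the disjoint union of copies of $H$ indexed by $W^\tau$. Let $a:\tilde H\to Y$ send $g$ in the $w$-th copy to $gs_w$, and let $Y^\circ$ be its image.

**Lemma 3.2.**
1. *The map $a$ is smooth, and $Y\setminus Y^\circ$ has codimension at least two.*
2. *Restriction $\mathrm{Cl}(Y)\to\mathrm{Cl}(Y|_{S'})$ is an isomorphism.*

*Proof.* By (Y3) and Theorem 3.1, the orbit of $s_w(0)$ has dimension at least $d$. By semicontinuity and the $\mathbb G_m$-action, the same holds for $s_w(p)$ for all $p$. The fiber $Y_p$ is reduced of pure dimension $d$ and $H_p$ is connected, so this orbit is open and $a_p$ is smooth. The fiberwise criterion shows that $a$ is smooth.

Over $\mathring S$ we have $Y^\circ=\prod\mathrm{Gr}^{\lambda_i}\times\mathring S$, whose complement has codimension at least two. Any prime divisor not meeting $Y|_{\mathring S}$ is a component of the preimage of a hyperplane $z_i=0$ or $z_i=\epsilon^kz_j$.

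In the first case it meets some $s_w(S)$, by (Y2) and Theorem 3.1. In the second case the preimage is reduced and irreducible by (Y1), so the divisor is principal and meets every $s_w(S)$. Both assertions follow. ∎

**Lemma 3.3.** *Let $n=1$, so that $X=Y$. Let $N$ be a $\mathbb G_m$-equivariant line bundle on $X^\circ$ which is trivial on the fiber over $1$. If the weight of $N$ at $s_w(0)$ is independent of $w$, then $N$ is trivial.*

*Proof.* Spreading out a trivialization gives an invariant nowhere vanishing section $\phi$ over $z\ne0$. Let $a_w$ be its order along $H_0\cdot s_w(0)$. Then $z^{-a_w}\phi$ generates $N$ at $s_w(0)$, so the weight there is $a_w$, up to a fixed sign. The $a_w$ are therefore equal, and $z^{-a_w}\phi$ trivializes $N$. ∎

### 3.3. The canonical class

Let $V$ be a representation of $\mathcal P$ on a free $\mathbb C[u]$-module of finite rank. A point of $\mathrm{Gr}_{\mathcal P,S}$ gives a second lattice $V'\subset V[f^{-1}]$. The determinant bundle $\Theta_V$ is
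$$\det(f^{-N}V/V')\otimes\det(f^{-N}V/V)^{-1},\qquad N\gg0 .$$
It is globally generated on $X$, since $f^{-N}V/V'$ is a quotient of the trivial bundle $f^{-N}V/f^NV$. It is compatible with factorization. On a fiber of $\mathrm{Gr}_{\mathcal P,S}$, its isomorphism class is invariant under translation by loops. Its fiber at $V'$ is
$$\det\big(V/(V\cap V')\big)\otimes\det\big(V'/(V\cap V')\big)^{-1}.\tag{3.1}$$
By (2.1), the adjoint representation gives $L^{2h^\vee}$ on $\overline{\mathrm{Gr}}{}^\lambda$.

We use Kawakita's inversion of adjunction [Ka]. It states that if $D$ is a reduced divisor on a normal variety $Z$ and $K_Z+D$ is $\mathbb Q$-Cartier, then $(Z,D)$ is log canonical near $D$ if and only if the normalization of $D$, with the different, is log canonical.

**Proposition 3.4.** *Let $n=1$ and $\mathcal P=\mathcal I$. Then $-2K_X\sim\Theta_{\mathfrak i}$, and $X$ has canonical singularities.*

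*Proof.* The determinant of the tangent space of $\mathrm{Gr}^\lambda$ at $t^\lambda$ has weight $\sum_{\alpha>0}\langle\alpha,\lambda\rangle\alpha=h^\vee\iota(\lambda)$. Hence $\overline{\mathrm{Gr}}{}^\lambda$ has invertible canonical sheaf $L^{-h^\vee}$. Its singularities are rational, so they are canonical [KM, Corollary 5.24].

Let $g$ represent an element of the Iwahori–Weyl group, and put $\mathfrak i'=\mathrm{Ad}_g\mathfrak i$. The lattices $\mathfrak i$ and $\mathfrak i'$ have the same Cartan part. Each contains exactly one of any two opposite real root spaces. So, as a representation of $T^\tau\times\mathbb G_m$, the space $\mathfrak i'/(\mathfrak i\cap\mathfrak i')$ is dual to $\mathfrak i/(\mathfrak i\cap\mathfrak i')$, which is the tangent space to the orbit of $g$.

By (3.1), the weight of $\Theta_{\mathfrak i}$ at $g$ is therefore twice the weight of the determinant of this tangent space. Lemma 3.3, applied to $\Theta_{\mathfrak i}\otimes\omega_{X^\circ/\mathbb A^1}^2$, gives $-2K_X\sim\Theta_{\mathfrak i}$. Taking $g$ to be $1$ and then a simple reflection shows that $\Theta_{\mathfrak i}$ has degree $2$ on each Schubert curve, and so on its translates.

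Let $X_w$ be the normalization of a component of $X_0$. Let $\mathsf B_d\to\dots\to\mathsf B_0=\mathrm{pt}$ be its Bott–Samelson tower, with normal crossing boundaries $\partial\mathsf B_k$. Let $\Theta_k$ be the pullback of $\Theta_{\mathfrak i}$ to $\mathsf B_k$. We claim that
$$2(K_{\mathsf B_k}+\partial\mathsf B_k)+\Theta_k\sim0.\tag{3.2}$$
The map $q:\mathsf B_k\to\mathsf B_{k-1}$ is a $\mathbb P^1$-bundle with a section $E$, and $\partial\mathsf B_k=E+q^*\partial\mathsf B_{k-1}$. The class $2(K_q+E)+\Theta_k-q^*\Theta_{k-1}$ has degree zero on the fibers. It is trivial on $E$ by adjunction. So it is trivial, and (3.2) follows by induction.

Write the pullback of $K_{X_w}+\mathrm{Diff}$ to $\mathsf B_d$ as $K_{\mathsf B_d}+\Xi$. Since $X\to\mathbb A^1$ is smooth along the open cell, $\Xi$ is supported on $\partial\mathsf B_d$. Since $K_X+X_0\sim_{\mathbb Q}-\frac12\Theta_{\mathfrak i}$, equation (3.2) gives $\Xi\sim_{\mathbb Q}\partial\mathsf B_d$. The complement of $\partial\mathsf B_d$ is an affine space, which has only constant units. Hence $\Xi=\partial\mathsf B_d$.

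Thus $(X_w,\mathrm{Diff})$ is log canonical, and so is $(X,X_0)$ near $X_0$. For a divisor $F$ over $X$ with center in $X_0$, the discrepancies satisfy
$$a(F,X)=a(F,X,X_0)+\operatorname{ord}_F(z)\ge0 .$$
Away from $X_0$ the singularities are canonical by the first paragraph. ∎

Formula (3.2) is the classical formula for the canonical bundle of a Bott–Samelson variety; compare [Ku, §8.1].

### 3.4. Flatness and singularities

A normal variety $Z$, projective over $S$, is *of Fano type* if there is an effective $\mathbb Q$-divisor $\Xi$ such that $(Z,\Xi)$ is klt and $-(K_Z+\Xi)$ is ample. For such $Z$ we use two standard facts.

- **(F1)** $Z$ has rational singularities, and $\mathcal O_Z(D)$ is Cohen–Macaulay for every $\mathbb Q$-Cartier Weil divisor $D$ [KM, Theorem 5.22, Corollary 5.25].
- **(F2)** If $D$ is also nef, then $R^i\varphi_*\mathcal O_Z(D)=0$ for $i>0$ and every projective $S$-morphism $\varphi:Z\to Z'$ [KMM, Theorem 1-2-5].

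We also use a standard criterion (cf. [PS, §2]).

- **(F3)** Suppose $Z$ is klt and $-K_Z$ is semiample and big over $S$. If $Z\to Z'$ is a birational morphism of normal projective $S$-varieties, then $Z'$ is of Fano type.

To see this, take a general effective $\Xi\sim_{\mathbb Q}-K_Z$ with $(Z,\Xi)$ klt. Its image $\Xi'$ is big, and $(Z',\Xi')$ is klt with $K_{Z'}+\Xi'\sim_{\mathbb Q}0$. Write $\Xi'\sim_{\mathbb Q}A+E$ with $A$ ample and $E$ effective. Then $(1-\eta)\Xi'+\eta E$ is a suitable boundary for small $\eta>0$.

**Theorem 3.5.** *For $\mathcal P=\mathcal G$ or $\mathcal I$, the varieties $X$ and $Y$ are normal, of Fano type, and flat over $S$ with reduced fibers. Moreover $X|_\Delta=X^\lambda$ as schemes.*

*Proof.* First let $\mathcal P=\mathcal I$. By (Y1) and Proposition 3.4, $Y$ is étale locally a product of varieties with canonical singularities. So it is canonical. By (Y2), Lemma 3.2(2) and Proposition 3.4,
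$$-2K_Y\sim\mathfrak m^*\Theta_{\mathfrak i}.$$
This bundle is globally generated, and ample on the generic fiber. The map $Y_{\mathcal I}\to Y_{\mathcal G}$ is birational, so (F3) shows that $Y$ is of Fano type for both choices of $\mathcal P$.

Put $\mathcal Q=\mathfrak m_*\mathcal O_Y$. By (F2), $R^i\mathfrak m_*\mathcal O_Y=0$ for $i>0$. Locally on $X$, a Čech complex is therefore a finite resolution of $\mathcal Q$ by flat $\mathbb C[S]$-modules. Hence $\mathcal Q$ is flat over $S$ and its formation commutes with base change.

By (Y3) and the normality of $X^\lambda$, we get $\mathcal Q|_\Delta=\mathcal O_{X^\lambda}$. So the injection $\mathcal O_X\to\mathcal Q$ is surjective along $X_0$. The support of its cokernel has closed $\mathbb G_m$-stable image in $S$, and is therefore empty.

Thus $\mathcal O_X=\mathfrak m_*\mathcal O_Y$. It follows that $X$ is normal and flat, with $X|_\Delta=X^\lambda$. Its fibers are reduced, since $\mathcal O_{X_p}=\mathfrak m_*\mathcal O_{Y_p}$. Finally, (F3) shows that $X$ is of Fano type. ∎

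This proves Theorem 1.1. The proof of Lemma 3.2 now applies to $X$, and defines $X^\circ$. By Theorems 3.1 and 3.5 and by (Y1), for $\mathcal P=\mathcal G$ we have:
$$X_0^\circ\text{ is dense in }X_0;\qquad Y_0^\circ\text{ is dense in }Y_0\text{ if }\sigma\text{ is special}.\tag{3.3}$$

## 4. Reflexive sheaves on BD Schubert varieties

From now on $\mathcal P=\mathcal G$. We consider two cases together: $Z=X$ with equal levels, and $Z=Y$ with $c_1\ge\dots\ge c_n$. The ordering loses nothing, since the factors of $M$ can be permuted.

### 4.1. Construction

Let $\mathbb P(M)\to S$ be the bundle of lines in $M$. Over $\mathring S$, the maps $\overline{\mathrm{Gr}}{}^{\lambda_i}\to\mathbb P(D(c_i,\lambda_i))$ give an $H$-equivariant Segre map $\psi:Z|_{\mathring S}\to\mathbb P(M)$. It satisfies
$$\psi(gs_w)=[gv_w].$$
The vector $v_w$ vanishes in no fiber of $M$, so the right side is a morphism on all of $\tilde H$. It descends along the smooth surjection $a:\tilde H\to Z^\circ$. Indeed, the descent condition holds over $\mathring S$, which gives a dense open subset of the smooth $S$-scheme $\tilde H\times_{Z^\circ}\tilde H$. Thus $\psi$ extends to $Z^\circ$.

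**Definition 4.1.** The sheaf $\mathcal L=\mathcal L_{\vec c}$ is the pushforward of $\psi^*\mathcal O(1)$ from $Z^\circ$ to $Z$.

It is reflexive of rank one by Lemma 3.2, and it is equivariant under $H$ and $\mathbb G_m$. Over $\mathring S$ it is $\boxtimes_iL^{c_i}$. The pullback of its dual to $\tilde H$ is trivialized by the vectors $gv_w$.

Let $\Theta=\Theta_{\mathfrak g[t]}$, where $\mathcal G$ acts on the $\mathbb C[u]$-module $\mathfrak g[t]$ by the adjoint action. Let $\Theta^{(j)}$ be the bundle on $Y$ obtained by applying this construction to $\mathcal F_j$. Put $c_{n+1}=0$.

**Proposition 4.2.** *In the class groups of $X$ and $Y$ respectively,*
$$2h^\vee m\,[\mathcal L_c]=c\,[\Theta],\qquad 2h^\vee m\,[\mathcal L_{\vec c}]=\sum_{j=1}^n(c_j-c_{j+1})[\Theta^{(j)}].$$
*The sheaf $\mathcal L$ and its restrictions to the fibers are Cohen–Macaulay, and $\mathcal L$ is flat over $S$. We have $H^i(Z,\mathcal L)=0$ for $i>0$. The module $H^0(Z,\mathcal L)$ is graded free, and its formation commutes with base change.*

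*Proof.* Let $n=1$. Near $u=z^m\ne0$, the representation $\mathfrak g[t]$ is a sum of $m$ adjoint representations. So $\Theta$ restricts to $L^{2h^\vee m}$ on the fiber over $1$.

The $\mathbb G_m$-weight of $\mathcal L_c$ at $s_w(0)$ is zero, because $v_w$ has degree zero. The lattice at $s_w(0)$ is $\mathrm{Ad}(t^{w\nu})\mathfrak g[t]$, where $\nu=\sum_{k=0}^{m-1}\tau^k\lambda$. These lattices are conjugate under constant loops, so the $\mathbb G_m$-weight of $\Theta$ is independent of $w$. Lemma 3.3 gives the formula.

For general $n$, Lemma 3.2(2) lets us work over $S'$. There $Z=\prod X^{\lambda_i}$. The class $[\mathcal L]$ is the sum of the pullbacks of the $[\mathcal L_{c_i}]$, and $\Theta^{(j)}$ is the product of the bundles $\Theta$ of the first $j$ factors. Both formulas follow.

Thus $[\mathcal L]$ is $\mathbb Q$-Cartier and nef. By (F1) and (F2), $\mathcal L$ is Cohen–Macaulay and has no higher cohomology. Since the fibers are equidimensional, the functions $z_i-p_i$ form a regular sequence on $\mathcal L$ along $Z_p$. So $\mathcal L$ is flat over $S$ and $\mathcal L|_{Z_p}$ is Cohen–Macaulay. By cohomology and base change, $H^0(Z,\mathcal L)$ is projective and commutes with base change. It is graded, hence free. ∎

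### 4.2. Invertibility

Index the simple roots of $\mathfrak i$ by $j$. The $j$-th root space lies in $\mathfrak g_{\beta_j}t^{e_j}$, where $\beta_j\in(\mathfrak h^\tau)^*$ and the integers $e_j\ge0$ are the Kac coordinates of $\sigma$. Put
$$\kappa_j=\frac{2e_j}{m\,(\beta_j,\beta_j)}.$$
We call $c$ *$\sigma$-integral* if every $c\kappa_j$ is an integer. This holds, for example, when $m\mid c$.

Each component of the affine flag variety $\mathrm{Gr}_{\mathcal G,0}$ is a translate of the neutral one. By [PR, Proposition 10.1], its line bundles are classified by their degrees on the Schubert curves, which are indexed by the $j$ with $e_j>0$. All integral degrees occur, and positive degrees give globally generated ample bundles.

**Proposition 4.3.** *The $\mathbb Q$-Cartier class $[\mathcal L_c]$ has degree $c\kappa_j$ on the $j$-th Schubert curve whenever that curve lies in $X_0$. If $c$ is $\sigma$-integral, then $\mathcal L_c$ is invertible, and $\mathcal L_c|_{X_0}$ is the restriction of the line bundle with degrees $c\kappa_j$.*

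*Proof.* In the neutral component, the fixed points of the $j$-th curve are the base point and the simple reflection. The latter lies in $t^{e_j\beta_j^\vee}N_G(T)$. By (2.1) and (3.1), the $T^\tau$-weights of $\Theta$ at these points are $0$ and $2h^\vee e_j\iota(\beta_j^\vee)$. The tangent weight at the second point is $\beta_j$. So $\Theta$ has degree $2h^\vee m\kappa_j$ on this curve and its translates. This gives the first assertion.

Let $c$ be $\sigma$-integral, and let $N$ be the restriction to $X_0$ of the bundle with degrees $c\kappa_j$. Let $\hat X$ be the base change of $X$ to $\mathbb C[[z_1,\dots,z_n]]$. By (F2) and base change, $H^i(X_0,\mathcal O)=0$ for $i>0$. Deformation theory and Grothendieck's existence theorem give $\mathrm{Pic}(\hat X)=\mathrm{Pic}(X_0)$. Let $\hat N$ be the lift of $N$. By Proposition 4.2, the class $[\mathcal L_c]-[\hat N]$ is torsion in $\mathrm{Cl}(\hat X)$.

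This group is torsion free. Indeed, the class group of the generic fiber is torsion free. The base is factorial and the fibers are reduced, so the kernel of restriction to the generic fiber is a direct sum of groups $\mathbb Z^r/\mathbb Z(1,\dots,1)$, one for each height one prime of the base.

Hence $\mathcal L_c\simeq\hat N$ on $\hat X$. So $\mathcal L_c$ is invertible along $X_0$, and then everywhere by $\mathbb G_m$-equivariance. ∎

**Remark 4.4.** For $\sigma$ special all fibers of $X$ are integral, so a divisor class on $X$ is determined by its restriction to the generic fiber. For standard $\sigma$ the unique nonzero $\kappa_j$ equals $1$, and $\mathcal L_c$ is the line bundle of [HY1].

For the diagram automorphism of $A_{2\ell}$ the unique nonzero $\kappa_j$ equals $\frac12$, and $X_0$ contains the Schubert curve. So $\mathcal L_c$ is invertible exactly when $c$ is even. For odd $c$, no line bundle on $X$ extends $\boxtimes L^c$.

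**Remark 4.5.** The Kac coordinates can be any coprime nonnegative integers, and $\sum_ja_j^\vee\kappa_j=1$ for the dual Kac labels $a_j^\vee$. Thus every dominant integral affine weight of level $c>0$ has labels $(c\kappa_j)$ for a suitable $\sigma$.

## 5. Global Demazure modules and BD Schubert varieties

### 5.1. The Borel–Weil theorem

**Proposition 5.1.** *Inside $M^\vee|_{\mathring S}$ we have $H^0(Z,\mathcal L)=\mathbb D_S^\vee$.*

*Proof.* The sections of $\mathcal L$ over $\mathring S$ are the elements $\phi\in M^\vee|_{\mathring S}$. Such a section extends to $Z$ if and only if it extends to $Z^\circ$. By descent along $a$, this happens if and only if the functions
$$F_w(g)=\phi(gv_w),\qquad w\in W^\tau,$$
are regular on $H$.

The Taylor coefficients of $F_w$ along the identity section span the $\mathbb C[S]$-module generated by $\phi(\mathrm U(\mathfrak g[t]^\sigma)v_w)$. If $F_w$ is regular, they lie in $\mathbb C[S]$.

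Conversely, write $F_w=F/q$ with $F\in\mathbb C[H]$ and $q\in\mathbb C[S]$, and suppose that $q$ divides all Taylor coefficients of $F$. For a prime factor $q_1$ of $q$, the scheme $H|_{q_1=0}$ is integral, and $F$ vanishes on it to infinite order along the identity section. So $q_1$ divides $F$. By induction $F_w$ is regular.

Thus $\phi$ extends exactly when $\phi(\mathbb D_S)\subset\mathbb C[S]$. By (2.2), these $\phi$ form $\mathbb D_S^\vee$. ∎

**Theorem 5.2.** *We have $H^0(Z,\mathcal L)^\vee=\mathbb D_S^{\vee\vee}$. If $Z=X$, or if $Z=Y$ and $\sigma$ is special, then*
$$\mathbb D_S=H^0(Z,\mathcal L)^\vee,\qquad \mathbb D_p\simeq H^0(Z_p,\mathcal L|_{Z_p})^*\quad\text{for all }p\in S.$$

*Proof.* The first assertion is Proposition 5.1. Put $E=H^0(Z,\mathcal L)$. It is graded free, and $\mathbb D_S\subset E^\vee$. By the graded Nakayama lemma, it suffices to show that $\mathbb D_S$ surjects onto the fiber of $E^\vee$ at $0$. By Proposition 4.2, that fiber is $H^0(Z_0,\mathcal L|_{Z_0})^*$.

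Take $\phi\in E$ such that every element of $\phi(\mathbb D_S)$ vanishes at $0$. Then $F_w|_{H_0}$ has zero Taylor expansion. Since $H_0$ is connected, $F_w|_{H_0}=0$ for every $w$. So $\phi|_{Z_0}$ vanishes on $Z_0^\circ$, which is dense by (3.3).

The sheaf $\mathcal L|_{Z_0}$ is Cohen–Macaulay with full support, so it has no embedded points. Hence $\phi|_{Z_0}=0$. This proves the surjectivity. The statement about fibers follows by base change. ∎

*Proof of Theorems 1.2 and 1.3.* After Proposition 4.2 and Theorem 5.2, only factorization remains. Let $\xi=(I_1,\dots,I_k)$ be a partition of $\{1,\dots,n\}$. Let $S_\xi$ be the open set where $z_i^m\neq z_j^m$ whenever $i$ and $j$ lie in different parts.

Over $S_\xi$ we have $X=\prod_bX^{\vec\lambda_{I_b}}$, since both sides are flat and agree over $\mathring S$. The map $\psi$ is the Segre product of the maps for the parts. So $\mathcal L_c$ agrees with the external product of the corresponding sheaves outside codimension two. Both are Cohen–Macaulay, hence they agree everywhere. The Künneth formula and Theorem 5.2 now give
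$$\mathbb D^\sigma(c,\vec\lambda)_S|_{S_\xi}=\Big(\bigotimes_b\mathbb D^\sigma(c,\vec\lambda_{I_b})_{\mathbb A^{I_b}}\Big)\Big|_{S_\xi}.$$
All these identifications take place inside $M|_{\mathring S}$ and its dual, so they are compatible. ∎

**Example 5.3.** Let $\mathfrak g=\mathfrak{sl}_2$ and $\sigma=\mathrm{Ad}\,\mathrm{diag}(1,-1)$. Then
$$\mathfrak g[t]^\sigma=\mathfrak h[t^2]\oplus et\,\mathbb C[t^2]\oplus ft\,\mathbb C[t^2].$$
Take $n=2$, both coweights fundamental, and $\vec c=(3,1)$. The factors are the evaluation modules of highest weights $3$ and $1$, with bases $x_k=f^kx_0$ and $y_k=f^ky_0$. Up to scalars, the generators are $v_+=x_0\otimes y_0$ and $v_-=x_3\otimes y_1$. Put
$$b_1=ft\cdot v_+=z_1\,x_1\otimes y_0+z_2\,x_0\otimes y_1,\qquad b_2=(z_1^2-z_2^2)\,x_0\otimes y_1 .$$
Direct calculation gives
$$z_1^2b_1-ft^3\cdot v_+=z_2b_2,\qquad \tfrac1{36}(et)^3v_--z_1z_2b_1=z_1b_2 .$$
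So $z_1b_2$ and $z_2b_2$ lie in $\mathbb D_S$. But the part of $\mathbb D_S$ of weight $2$ and degree $2$ is spanned by $z_1b_1$ and $z_2b_1$, so $b_2\notin\mathbb D_S$. Thus $\mathbb D_S$ is not reflexive, and the double dual in Theorem 1.3 cannot be omitted in general.

### 5.2. Fusion products

For $p\in\mathring S$, (2.2) identifies $\mathbb D_p$ with $\bigotimes_iD(c_i,\lambda_i)_{p_i}$, where the subscript denotes the shift $t\mapsto t+p_i$. Filter this module by
$$F_k=\sum_w\mathrm U(\mathfrak g[t]^\sigma)_{\le k}\,v_w .$$
For special $\sigma$, the associated graded module is the twisted version [KV] of the Feigin–Loktev fusion product [FL].

**Corollary 5.4.** *Suppose that $\sigma$ is special or that the levels are equal. Then $\operatorname{gr}\bigotimes_iD(c_i,\lambda_i)_{p_i}\simeq\mathbb D_0$ for every $p\in\mathring S$. In particular it is independent of $p$.*

*Proof.* Choose homogeneous elements $b_l\in\mathbb D$ lifting a basis of $\mathbb D_0$. By Theorem 5.2 they form a $\mathbb C[S]$-basis of $\mathbb D_S$. So the $b_l(p)$ with $\deg b_l\le k$ form a basis of $F_k$.

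The matrix entries of $xt^s$ in the basis $(b_l)$ are homogeneous polynomials. Passing to the associated graded module keeps exactly the entries of degree zero. Specializing to $0$ does the same. ∎

### 5.3. The weight algebra

In this subsection all levels equal $c$.

**Lemma 5.5.** *Let $\{1,\dots,N\}=J_1\sqcup\dots\sqcup J_n$, let $\mu_1,\dots,\mu_N$ be nonzero dominant coweights, and put $\lambda_i=\sum_{j\in J_i}\mu_j$. Let $\delta:\mathbb A^n\to\mathbb A^N$ be the corresponding diagonal. There is an isomorphism of bimodules*
$$\delta^*\,\mathbb D^\sigma(c,\vec\mu)_{\mathbb A^N}\simeq\mathbb D^\sigma(c,\vec\lambda)_{S}$$
*sending $v_w$ to $v_w$. In particular $\mathbb D_0$ depends only on $c$ and $\sum\lambda_i$.*

*Proof.* The scheme $\delta^*X^{\vec\mu}$ is flat over $S$. It agrees with $X^{\vec\lambda}$ over $\mathring S$, by factorization and Theorem 3.5. So the two are equal. The sections $s_w$, the jet group actions and the open sets $X^\circ$ correspond.

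On $X^\circ$, both $\delta^*\mathcal L_c$ and $\mathcal L_c$ descend from the trivial bundle on $\tilde H$, by means of the vectors $gv_w$. It suffices to compare the two descent data over $\mathring S$. There they agree, because
$$gv_{\lambda_i}\longmapsto g\bigotimes_{j\in J_i}v_{\mu_j},\qquad g\in G'(\mathbb C[[t]]),$$
is a well-defined isomorphism of line bundles on $\mathrm{Gr}^{\lambda_i}$. Indeed, the stabilizer of $t^{\lambda_i}$ acts on the two lines by characters which agree on the maximal torus, and are therefore equal.

Both sheaves are Cohen–Macaulay, so the isomorphism extends to $X^{\vec\lambda}$. Now apply base change and Theorem 5.2. ∎

*Proof of Theorem 1.4.* It suffices to find a $\mathbb C[S]$-basis of $\mathbb D_S$ which lies in $\mathbb D$ and spans it over $\mathcal A$. The specialization in Lemma 5.5 is surjective on the modules $\mathbb D$ and on the weight algebras, and it preserves bases. So we may assume that every $\lambda_i$ is fundamental.

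The automorphism $\sigma^k$ of $\mathfrak g[t]$ induces an intertwiner $D(c,\lambda_i)\to D(c,\tau^k\lambda_i)$. Normalize it to send $v_{\lambda_i}$ to $v_{\tau^k\lambda_i}$, and combine it with $z_i\mapsto\epsilon^{-k}z_i$. The resulting map $\gamma_{i,k}$ commutes with $\mathfrak g[t]^\sigma$ and sends each $v_w$ to a nonzero multiple of the corresponding generator.

Using these maps, we may assume that the $\lambda_i$ belong to a fixed set $\{\omega_o\}$ of representatives of the $\tau$-orbits $o$ of fundamental coweights. Put $m_o=m/|o|$.

Consider the $\epsilon^k$-eigenspace of $\tau$ in $\mathfrak h$. The functionals $(\omega_o,\cdot)$ with $m_o\mid k$ form a basis of its dual, and the others vanish on it. So $\mathcal A$ is generated by the power sums $\sum_{\lambda_i=\omega_o}z_i^k$ with $m_o\mid k$. Hence
$$\mathcal A=\mathbb C[S]^\Sigma,$$
where $\Sigma$ is generated by the transpositions of variables with equal coweights and by the maps $z_i\mapsto\epsilon^{-|o|}z_i$ for $\lambda_i=\omega_o$.

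These generators lift to semilinear automorphisms of $M$ commuting with $\mathfrak g[t]^\sigma$, namely the transpositions of factors and the maps $\gamma=\gamma_{i,|o|}$. The transpositions fix every $v_w$. We have $\gamma v_w=\chi_wv_w$ with $\chi_e=1$, and we claim that every $\chi_w$ equals $1$.

If $\sigma$ is special, this follows from $v_w\in\mathrm U(\mathfrak g^\sigma)v_e$. Suppose instead that $c$ is $\sigma$-integral. By Proposition 4.3, $\mathcal L_c|_{X_0}$ is a globally generated line bundle. All components of $X_0$ contain the unique Iwahori fixed point $x$ of the ambient component of the flag variety. Evaluation at $x$ spans a line in $\mathbb D_0=H^0(X_0,\mathcal L_c)^*$.

A section annihilated by $\mathrm U(\mathfrak g[t]^\sigma)v_w$ vanishes on $H_0\cdot s_w(0)$, and hence at $x$. So this line lies in the submodule of $\mathbb D_0$ generated by $v_w$, on which $\gamma$ acts by $\chi_w$. This holds for every $w$, so $\chi_w=\chi_e=1$.

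Thus the lifted generators of $\Sigma$ fix $\mathbb D$ pointwise. Take the basis $(b_l)\subset\mathbb D$ from the proof of Corollary 5.4. The coordinates of any element of $\mathbb D$ in this basis are $\Sigma$-invariant, so they lie in $\mathcal A$. ∎

**Remark 5.6.** Some hypothesis is needed in Theorem 1.4. Take $\sigma$ as in Example 5.3, with $n=c=1$ and $\lambda$ fundamental. Then $\mathbb D=\mathbb C^2[z]$ and $\mathcal A=\mathbb C[z^2]$. So $\mathbb D\otimes_{\mathcal A}\mathbb C[z]$ has rank $4$, while $\mathbb D_S$ has rank $2$.

## References

- [Ca] R. Cass, *Central elements in affine mod $p$ Hecke algebras via perverse $\mathbb F_p$-sheaves*, arXiv:2004.00189.
- [Ch] M. Chihara, *Demazure slices of type $A_{2l}^{(2)}$*, arXiv:1908.06499.
- [CIK] V. Chari, B. Ion, D. Kus, *Weyl modules for the hyperspecial current algebra*, arXiv:1403.5285.
- [D] I. Dumanski, *A geometric approach to Feigin–Loktev fusion product and cluster relations in coherent Satake category*, arXiv:2308.05268.
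- [DFF] I. Dumanski, E. Feigin, M. Finkelberg, *Beilinson–Drinfeld Schubert varieties and global Demazure modules*, arXiv:2003.12930.
- [FHLR] N. Fakhruddin, T. Haines, J. Lourenço, T. Richarz, *Singularities of local models*, arXiv:2208.12072.
- [FL] B. Feigin, S. Loktev, *On generalized Kostka polynomials and the quantum Verlinde rule*, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
- [HY1] J. Hong, H. Yu, *Beilinson–Drinfeld Schubert varieties of parahoric group schemes and twisted global Demazure modules*, arXiv:2209.07347.
- [HY2] J. Hong, H. Yu, *A refinement of the coherence conjecture of Pappas and Rapoport*, arXiv:2412.15062.
- [Ka] M. Kawakita, *Inversion of adjunction on log canonicity*, Invent. Math. 167 (2007).
- [Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- [KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.
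- [KMM] Y. Kawamata, K. Matsuda, K. Matsuki, *Introduction to the minimal model problem*, Adv. Stud. Pure Math. 10 (1987).
- [Ku] S. Kumar, *Kac–Moody groups, their flag varieties and representation theory*, Birkhäuser, 2002.
- [KV] D. Kus, R. Venkatesh, *Twisted Demazure modules, fusion product decomposition and twisted $Q$-systems*, arXiv:1409.1201.
- [PR] G. Pappas, M. Rapoport, *Twisted loop groups and their affine flag varieties*, Adv. Math. 219 (2008).
- [PS] Yu. Prokhorov, V. Shokurov, *Towards the second main theorem on complements*, J. Algebraic Geom. 18 (2009).
- [Zh] X. Zhu, *On the coherence conjecture of Pappas and Rapoport*, Ann. of Math. 180 (2014).
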